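\documentclass[reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}

\title[Poincar\'e series over general short algebras]{Poincar\'e series of modules over general algebras with Hilbert series $1+nt+st^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Poincar\'e series of the modules over a general commutative algebra with Hilbert series $1+nt+st^2$ have no common denominator, for a wide range of $(n,s)$ in which the very general algebra is Koszul. We also determine when general such algebras, general sets of points and general nonspecial curves are absolutely Koszul.
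\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $R$ be a commutative standard graded algebra over a field $k$. Following Roos \cite{Ro}, call $R$ \emph{good} if the Poincar\'e series $P_M(t)$ of its finitely generated modules are rational functions with a common denominator, and \emph{bad} otherwise. Bad rings exist: Anick \cite{An} found one with $\m^3=0$ for which $P_k(t)$ is irrational, and Roos \cite{Ro} found bad Koszul algebras. These examples are built from very special equations, and the known results on \emph{general} Artinian algebras point the other way. General Gorenstein algebras are good, by Rossi and \c{S}ega \cite{RS} and Henriques and \c{S}ega \cite{HS}. So are general level algebras of odd socle degree at least five, by Kustin, \c{S}ega and Vraciu \cite{KSV}. This raises the question of whether a general Artinian algebra is always good.

The first case to consider is that of Hilbert series $1+nt+st^2$. Over $\mathbb{C}$, Fr\"oberg and L\"ofwall \cite{FL} proved that the very general such algebra is Koszul when $s\leq n^2/4$. For $s<n$, Avramov, Iyengar and \c{S}ega \cite{AIS}, building on Conca \cite{Co}, proved that the general one is good and even \emph{absolutely Koszul}, meaning that every module has finite linearity defect. Their method uses a Golod map from a complete intersection, and Conca, Iyengar, Nguyen and R\"omer \cite{CINR} showed that a Koszul algebra with $s\geq n$ admits no such map. Neither property was decided for general algebras in this range.

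In this paper we answer the question in the negative. We work over an algebraically closed field of characteristic zero. Our main result is (see \ref{main}):

\begin{thm*}
Suppose that $n+10^5\leq s\leq n^2/10^5$. Then a general algebra $A$ with Hilbert series $1+nt+st^2$ is bad. When $A$ is also Koszul, it has modules whose Poincar\'e series are rational with poles of arbitrarily high order at $t=1$.
\end{thm*}

The constants have not been optimized. For absolute Koszulness we obtain the exact threshold, also in two geometric settings (see \ref{threshold}, \ref{geometric}).

\begin{thm*}\leavevmode
\begin{enumerate}
\item A general algebra with Hilbert series $1+nt+st^2$ is absolutely Koszul if and only if $s<n$.
\item Let $n+1\leq d\leq 1+n+n^2/4$. The coordinate ring of $d$ general points of $\PP^n$ is absolutely Koszul if and only if $d\leq 2n$.
\item Let $g\geq 1$ and $d\geq g+1+2\sqrt{g}$. The coordinate ring of a general nonspecial curve of genus $g$ and degree $d$ in $\PP^{d-g}$ is absolutely Koszul if and only if $d\geq 2g+2$.
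\end{enumerate}
\end{thm*}

The new assertions here are the ``only if'' parts. In the same cases we show that the cone of Betti tables is not spanned by the tables of pure resolutions, which bears on the classification problem studied by Ananthnarayan, Javadekar and Kumar \cite{AJK}. Earlier examples of Koszul algebras that are not absolutely Koszul include those of Roos and the Veronese and Segre rings of Nguyen \cite{Ng}.

We read Betti numbers over $A$ from the Hilbert functions of modules over the quadratic dual, which is the enveloping algebra of a Lie superalgebra $L$. This dictionary goes back to L\"ofwall \cite{Lo} and Roos. The task is then to find finitely presented $L$-modules of polynomial growth, of unbounded degree. Each quadric in the ideal of $A$ gives a module of linear growth, namely the Clifford module behind its matrix factorizations \cite{BEH}. We show that if all the modules from a linear system of quadrics are finitely presented, then so is the module induced from any nilpotent quotient of $L_{\geq 2}$ dual to that system. The Golod--Shafarevich inequality supplies arbitrarily large such quotients. The hypotheses of these two steps are open conditions on $A$, so we can check them on two unrelated special algebras. The strategy is modelled on the study of finitely generated kernels in group theory, after Stallings \cite{St} and Bieri, Neumann and Strebel \cite{BNS}, with quadrics in the role of characters.

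\section{Background and setup}
Throughout, $k$ is algebraically closed of characteristic zero. Modules over commutative rings are graded and finitely generated. We write $H_M(t)$ for the Hilbert series of $M$ and $P_M(t)=\sum_{i,j}\beta_{i,j}(M)t^i$ for its Poincar\'e series. A property holds for a \emph{general} point of an irreducible variety if it holds on a nonempty Zariski open subset.

The only facts we need about absolutely Koszul algebras and pure Betti tables are the following.

\begin{prop}\label{known}
Let $R$ be a standard graded algebra of embedding dimension at least two, with $H_R(t)=h_R(t)/(1-t)^{\dim R}$.
\begin{enumerate}
\item \textup{(\cite[\S 1]{HI}, \cite[\S 3]{AJK})} Suppose that $R$ is absolutely Koszul, or that every Betti table over $R$ is a finite nonnegative rational combination of Betti tables of pure resolutions. Then $R$ is Koszul and $h_R(-t)P_M(t)$ is a polynomial for every $M$.
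\item \textup{(\cite{AIS})} If $R_3=0$ and some $x\in R_1$ satisfies $x^2=0$ and $xR_1=R_2$, then $R$ is absolutely Koszul.
\item \textup{(\cite[\S 3.3]{Av}, \cite{IR}, \cite[\S 2]{CINR})} Let $x\in R_1$ be a nonzerodivisor. Then $P^R_M(t)=(1+t)P^{R/x}_M(t)$ for every $R/x$-module $M$, and $R$ is Koszul if and only if $R/x$ is. If $R/x$ is absolutely Koszul, then so is $R$.
\end{enumerate}
\end{prop}

\subsection*{Short algebras and their duals}
Fix a vector space $V$ of dimension $n$ and let $E=V^*$. We view $\Sym^2E$ as the space of symmetric tensors in $E\otimes E$, spanned by the brackets $[y,y']=y\otimes y'+y'\otimes y$. Its dual $\Sym^2V$ is the space of symmetric bilinear forms on $E$. Let $\Gr$ be the Grassmannian of $s$-dimensional subspaces $W\subseteq\Sym^2E$. To $W\in\Gr$ we attach the space of quadrics $I=W^\perp\subseteq\Sym^2V$ and the algebra
\[
A=\Sym(V)/(I,\Sym^3V)=k\oplus V\oplus W^*.
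\]
These are all the standard graded algebras with Hilbert series
\[
h(t)=1+nt+st^2,
\]
and a general algebra will mean a general point of $\Gr$. If $A$ is Koszul then $P_k(t)=1/h(-t)$. This series has nonnegative coefficients, which forces $s\leq n^2/4$.

The quadratic dual of $A$ is $B=k\langle E\rangle/(W)$. It is the enveloping algebra $U(L)$ of the graded Lie superalgebra $L$ with odd generators $L_1=E$ and relations $W$. Note that $L_2=\Sym^2E/W=I^*$. Put $\g=L_{\geq2}$. By the Poincar\'e--Birkhoff--Witt theorem, $B$ is a free right $U(\g)$-module whose basis has Hilbert series $(1+t)^n$, and $B\otimes_{U(\g)}k=\Lambda E$.

For a left $B$-module $X$ we consider the complex
\[
C(X):\qquad W\otimes X\longrightarrow E\otimes X\longrightarrow X,
\]
whose maps are $y\otimes y'\otimes x\mapsto y\otimes y'x$ and $y\otimes x\mapsto yx$. We denote its middle homology by $H_1(X)$. The complex $C(B)$ is the beginning of a free resolution of the right module $k$. Hence $\Tor_2^B(k,X)$ is a quotient of the kernel of $W\otimes X\to E\otimes X$. None of this requires $A$ to be Koszul.

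\subsection*{Clifford algebras}
For $q\in\Sym^2V$, let $\Cl(q)$ be the algebra generated by $E$ with relations $yy'+y'y=2q(y,y')$. It has dimension $2^n$. When $q\in I$ it is a quotient of $B$, and hence a $B$-module. We call a nonzero $q\in I$ \emph{tight} if $H_1(\Cl(q))=0$. We call a subspace $P\subseteq I$ tight if all of its nonzero elements are.

Tightness is most easily checked in dual form. Let $Y=\Cl(q)^*$, on which $y\in E$ acts by the transpose of left multiplication. These operators again satisfy the Clifford relations. Call a linear map $\zeta:E\to Y$ a \emph{cocycle} if
\[
\sum_{i,j}w_{ij}\,y_i\,\zeta(y_j)=0\qquad\text{for all }\sum_{i,j}w_{ij}\,y_i\otimes y_j\in W.
\]
Call it a \emph{coboundary} if $\zeta(y)=y\eta$ for a fixed $\eta\in Y$. Dualizing $C(\Cl(q))$ shows that $q$ is tight if and only if every cocycle is a coboundary.

\begin{lem}\label{open}
For each $r\geq 1$, the set of $W\in\Gr$ for which $I$ contains a tight subspace of dimension $r$ is open.
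\end{lem}
\begin{proof}
If $q\neq0$, some $y\in E$ is invertible in $\Cl(q)$, so $E\otimes\Cl(q)\to\Cl(q)$ is onto. Thus $q$ is tight exactly when $W\otimes\Cl(q)\to E\otimes\Cl(q)$ has the largest possible rank, namely $(n-1)2^n$. The algebras $\Cl(q)$ form a vector bundle over $\Sym^2V$, so this is an open condition on $(W,q)$. Since the projective space of lines in $P$ is proper, tightness of $P$ is an open condition on the variety of pairs $(W,P)$ with $P\subseteq W^\perp$ and $\dim P=r$. This variety is a Grassmann bundle over $\Gr$, so its projection to $\Gr$ is an open map.
\end{proof}

\section{Betti numbers and Hilbert functions over the quadratic dual}
Over $A$, the Poincar\'e series of a module killed by $\m^2$ is determined by the linear strand of its resolution. This is a formula of L\"ofwall and Roos, which we prove in the form we need.

Start with a finite dimensional space $F_0$ and a subspace $F_1\subseteq V\otimes F_0$. For $m\geq1$, define
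\[
F_{m+1}=\ker\left(V\otimes F_m\subseteq V\otimes V\otimes F_{m-1}\longrightarrow A_2\otimes F_{m-1}\right).
\]
Put $\ell_m=\dim F_m$ and $\ell(t)=\sum_m\ell_mt^m$. Let $M$ be the quotient of $A\otimes F_0$ by the submodule $F_1\oplus(A_2\otimes F_0)$.

\begin{lem}\label{formula}
We have
\[
P_M(t)=\left(1+\frac{h(-t)P_k(t)}{t}\right)\ell(t)-\frac{H_M(-t)P_k(t)}{t}.
\]
\end{lem}
\begin{proof}
Let $M^{(0)}=M$. For $m\geq 1$, let $M^{(m)}$ be the submodule of $A\otimes F_{m-1}$ generated by $F_m$. Each $M^{(m)}$ is killed by $\m^2$ and minimally generated by $F_m$. The kernel of $A\otimes F_m\to M^{(m)}$ is $F_{m+1}\oplus(A_2\otimes F_m)$. This kernel is the direct sum of $M^{(m+1)}$ and any complement to $A_1F_{m+1}$ in $A_2\otimes F_m$. Since $\dim A_1F_{m+1}=n\ell_{m+1}-\ell_{m+2}$, the complement is a sum of $c_{m+1}$ copies of $k$, where
\[
c_{m+1}=\ell_{m+2}-n\ell_{m+1}+s\ell_m.
\]
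Hence $P_{M^{(m)}}=\ell_m+tP_{M^{(m+1)}}+c_{m+1}tP_k$. Iterating gives
\[
P_M(t)=\ell(t)+P_k(t)\sum_{m\geq1}c_mt^m.
\]
Finally $H_M(t)=\ell_0+(n\ell_0-\ell_1)t$, so $\sum_{m\geq1}c_mt^{m+1}=h(-t)\ell(t)-H_M(-t)$.
\end{proof}

\begin{lem}\label{dictionary}
Let $X$ be a finitely generated graded $B$-module with $H_1(X)$ finite dimensional. For $j\gg0$ there is an $A$-module $M$ as above with $\ell_m=\dim X_{j+m}$ for all $m\geq0$.
\end{lem}
\begin{proof}
Choose $j$ so large that $E\otimes X_j\to X_{j+1}$ is onto and that
\[
W\otimes X_{j+m-1}\longrightarrow E\otimes X_{j+m}\longrightarrow X_{j+m+1}\longrightarrow0
\]
is exact for all $m\geq1$. Set $F_0=X_j^*$ and $F_1=X_{j+1}^*\subseteq V\otimes F_0$. The duals of these exact sequences show by induction that $F_m=X_{j+m}^*$.
\end{proof}

In particular, $\ell(t)$ and $H_X(t)$ have poles of the same order at $t=1$ whenever $H_X(t)$ is rational.

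\section{Modules of polynomial growth}
Fix a subspace $P\subseteq I$ of dimension $r\geq1$. By a \emph{$P$-quotient} we mean a finite dimensional graded quotient $\n$ of $\g$ such that $\n$ is generated by $\n_2$, and $\g_2\to\n_2$ is the restriction map $I^*\to P^*$. Such an $\n$ lives in even degrees, so it is an ordinary nilpotent Lie algebra. The smallest $P$-quotient is the abelian Lie algebra $P^*$. We put
\[
X(\n)=B\otimes_{U(\g)}U(\n).
\]
This is a cyclic left $B$-module, and a free right $U(\n)$-module of rank $2^n$. Its Hilbert series
\[
H_{X(\n)}(t)=(1+t)^n\prod_j(1-t^j)^{-\dim\n_j}
\]
has a pole of order $\dim\n$ at $t=1$.

\begin{prop}\label{finite}
If $P$ is tight, then $H_1(X(\n))$ is finite dimensional for every $P$-quotient $\n$.
\end{prop}
\begin{proof}
The complex $C(X(\n))$ consists of free right $U(\n)$-modules of finite rank. So $H=H_1(X(\n))$ is a graded right $U(\n)$-module, bounded below. We use induction on $\dim\n$.

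First let $\n=P^*$, so that $U(\n)$ is the ring of polynomial functions on $P$. The fibre of $X(\n)$ at $q\in P$ is $B\otimes_{U(\g)}k_q$, where $\g_2$ acts on $k_q$ through $q$ and $\g_{\geq3}$ acts by zero. The map $B\to\Cl(q)$ sends $\g_2$ to the same scalars. It kills $\g_{\geq3}$, since $L_{j+1}=[E,L_j]$. It therefore induces a surjection $B\otimes_{U(\g)}k_q\to\Cl(q)$, which is an isomorphism because both sides have dimension $2^n$. Thus the fibre of $C(X(\n))$ at any $q\neq0$ is exact in the middle. By Nakayama's lemma, so is its localization at $q$. The finitely generated module $H$ is then supported at the origin, and so it is finite dimensional.

Now let $\n\neq P^*$ and choose a nonzero element $z$ of top degree. It is central and lies in $[\n,\n]$, and $\n/kz$ is again a $P$-quotient. Right multiplication by $z$ gives an exact sequence
\[
0\longrightarrow X(\n)\xrightarrow{\ z\ }X(\n)\longrightarrow X(\n/kz)\longrightarrow0,
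\]
so $H/Hz$ embeds in $H_1(X(\n/kz))$. By induction $H/Hz$ is finite dimensional, and by the graded Nakayama lemma $H$ is finitely generated over $k[z]$. Suppose that $H$ is infinite dimensional. Then it has positive rank over $k[z]$, so $H/H(z-1)$ is a nonzero finite dimensional $\n$-module on which $z$ acts as the identity. But $z$ is a sum of commutators and must act with trace zero. This is impossible in characteristic zero.
\end{proof}

\begin{cor}\label{poles}
Suppose that $P$ is tight.
\begin{enumerate}
\item If $A$ is Koszul and $s\geq n$, then for every $P$-quotient $\n$ there is an $A$-module whose Poincar\'e series is rational, with a pole of order $\dim\n$ at $t=1$.
\item If there are $P$-quotients of arbitrarily large dimension, then $A$ is bad.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition \ref{finite} and Lemma \ref{dictionary}, each $\n$ gives a module $M$ for which $\ell(t)$ is rational with a pole of order $\dim\n$ at $t=1$. If $A$ is Koszul, Lemma \ref{formula} reads
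\[
P_M(t)=\frac{1+t}{t}\,\ell(t)-\frac{H_M(-t)}{t\,h(-t)}.
\]
The last term is regular at $t=1$, because $h(-1)=1-n+s>0$. This proves (1).

For (2), suppose that $A$ is good. Then $P_k(t)$ is rational, and so is $\rho(t)=1+h(-t)P_k(t)/t$. The function $\rho$ is nonzero, as it has a pole at $t=0$. Lemma \ref{formula} gives
\[
\ell(t)=\rho(t)^{-1}\left(P_M(t)+H_M(-t)P_k(t)/t\right).
\]
The order of the pole of the right side at $t=1$ is bounded independently of $M$, a contradiction.
\end{proof}

\subsection*{Large quotients}
Let us say that $A$ satisfies $(N_{<a})$ if the Koszul differential
\[
\Lambda^{p+1}V\otimes A_1\longrightarrow\Lambda^pV\otimes A_2
\]
is onto for all $p<a$. This is an open condition on $\Gr$. The dual of this differential is the map $W\otimes\Lambda^pE\to E\otimes\Lambda^{p+1}E$ in the complex $C(\Lambda E)$.

\begin{prop}\label{GS}
Suppose that $A$ satisfies $(N_{<a})$, and that for some real number $0<\theta<1$ we have
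\begin{equation}\label{gsineq}
1-r\theta^2+s\theta^2\sum_{p\geq a}\binom np\theta^p<0.
\end{equation}
Then there are $P$-quotients of arbitrarily large dimension.
\end{prop}
\begin{proof}
Since $B$ is free over $U(\g)$, we have $\Tor_2^{U(\g)}(k,k)=\Tor_2^B(k,\Lambda E)$. Let $r_p$ be the dimension of this space in degree $p+2$. It is at most the dimension of the kernel of $W\otimes\Lambda^pE\to E\otimes\Lambda^{p+1}E$. Therefore $r_p\leq s\binom np$, and $r_p=0$ for $p<a$.

Choose minimal homogeneous generators of $\g$ in such a way that those of degree two include a basis of $\ker(I^*\to P^*)$. They generate $U(\g)$ minimally, with $r_p$ defining relations in degree $p+2$. Let $\mathfrak{h}$ be the quotient of $\g$ by the ideal generated by this basis and by all the generators of degree greater than two. Then $\mathfrak{h}$ is generated by $\mathfrak{h}_2=P^*$, and $U(\mathfrak{h})$ has a presentation with $r$ generators of degree two and at most $r_p$ relations of degree $p+2$. The Golod--Shafarevich inequality \cite{GS} states that
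\[
H_{U(\mathfrak{h})}(t)\Big(1-rt^2+\sum_pr_pt^{p+2}\Big)\geq1
\]
coefficientwise. If $\mathfrak{h}$ were finite dimensional, then $H_{U(\mathfrak{h})}$ would converge at $t=\theta$, contradicting \eqref{gsineq}. So $\mathfrak{h}$ is infinite dimensional, and the $\mathfrak{h}/\mathfrak{h}_{>j}$ with $j\geq2$ are the required quotients.
\end{proof}

\section{Tight quadrics and Koszul homology of general algebras}
We now verify the hypotheses of the previous section, each on its own special algebra.

\subsection*{Tight quadrics}
A single tight quadric is easy to come by. Let $y_1,\dots,y_n$ be a basis of $E$ with dual basis $x_1,\dots,x_n$. For a graph $\Gamma$ on $\{1,\dots,n\}$ with $s$ edges, let $A_\Gamma$ be the algebra for which $W$ is spanned by the $[y_i,y_j]$ with $ij$ an edge.

\begin{lem}\label{graph}
If $\Gamma$ is connected, then $q=x_1^2+\dots+x_n^2$ is tight for $A_\Gamma$.
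\end{lem}
\begin{proof}
The $y_i$ act on $Y$ as invertible anticommuting operators. Given a cocycle $\zeta$, write $\zeta(y_i)=y_i\eta_i$. An edge $ij$ imposes the condition $y_iy_j(\eta_j-\eta_i)=0$. So all the $\eta_i$ are equal, and $\zeta$ is a coboundary.
\end{proof}

To obtain a large tight subspace we run the same argument over a field of rational functions.

\begin{prop}\label{toeplitz}
Let $m,b,r$ be positive integers such that
\[
2m\leq n,\qquad 2b\leq m,\qquad r\leq b(2m-2b+1),\qquad b(n+3m)\leq s\leq\binom{n+1}2-r.
\]
Then for a general algebra, $I$ contains a tight subspace of dimension $r$.
\end{prop}
\begin{proof}
By Lemma \ref{open}, one example suffices. Choose a basis of $E$ consisting of vectors $y_i,y_i'$ for $0\leq i<m$ and $y_i''$ for $0\leq i<n-2m$. For $\alpha=1,\dots,b$ define elements of $E[\tau]$ by
\[
\varphi_\alpha(\tau)=\sum_i2^{\alpha i^2}y_i\tau^i,\qquad
\varphi'_\alpha(\tau)=\sum_i2^{\alpha i^2}y'_i\tau^i,\qquad
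\varphi''(\tau)=\sum_iy''_i\tau^i.
\]
Let $W_0\subseteq\Sym^2E$ be spanned by the coefficients of the polynomials
\[
[\varphi_\alpha(\tau),\varphi'_\alpha(\tau)],\qquad[\varphi_\alpha(\tau),\varphi'_\alpha(2\tau)],\qquad[\varphi_\alpha(\tau),\varphi''(\tau)],\qquad 1\leq\alpha\leq b.
\]
For each $\alpha$ there are at most $2(2m-1)+(n-m-1)$ coefficients, so $\dim W_0\leq b(n+3m)\leq s$.

Let $P_0$ be the space of forms $q$ given by
\[
q(y_i,y_j)=q(y_i',y_j')=c_{ij},
\]
with all other pairings of basis vectors zero, where $(c_{ij})$ is a symmetric matrix with $c_{ij}=0$ for $|i-j|\geq2b$. Then $P_0$ is orthogonal to $W_0$, and
\[
\dim P_0=\sum_{\delta=0}^{2b-1}(m-\delta)=b(2m-2b+1).
\]
Choose $P\subseteq P_0$ of dimension $r$, and then $W$ of dimension $s$ with $W_0\subseteq W\subseteq P^\perp$. We claim that every nonzero $q\in P$ is tight.

We first find an $\alpha$ for which the polynomial
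\[
q(\varphi_\alpha,\varphi_\alpha)=q(\varphi_\alpha',\varphi_\alpha')=\sum_l\tau^l\sum_{i+j=l}c_{ij}\,2^{\alpha(i^2+j^2)}
\]
is nonzero. Fix $l$ such that some $c_{ij}$ with $i+j=l$ is nonzero. There are at most $b$ unordered pairs $\{i,j\}$ with $i+j=l$ and $|i-j|<2b$, and they have distinct values of $i^2+j^2$. By the Vandermonde determinant, the coefficient of $\tau^l$ is nonzero for some $\alpha\in\{1,\dots,b\}$. Fix this $\alpha$ and drop it from the notation. Then $\varphi(\tau)$, $\varphi'(\tau)$ and $\varphi'(2\tau)$ act invertibly on $Y\otimes k(\tau)$, and the first anticommutes with the other two.

Let $\zeta$ be a cocycle, extended $k(\tau)$-linearly. Write
\[
\zeta(\varphi(\tau))=\varphi(\tau)\eta(\tau),\qquad\zeta(\varphi'(\tau))=\varphi'(\tau)\eta'(\tau),
\]
with $\eta,\eta'\in Y\otimes k(\tau)$. The first two families of relations in $W_0$ give
\[
\varphi(\tau)\varphi'(\tau)\big(\eta'(\tau)-\eta(\tau)\big)=0,\qquad\varphi(\tau)\varphi'(2\tau)\big(\eta'(2\tau)-\eta(\tau)\big)=0.
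\]
Hence $\eta=\eta'$ and $\eta(2\tau)=\eta(\tau)$. A rational function invariant under $\tau\mapsto2\tau$ is constant, so $\eta\in Y$. After subtracting the corresponding coboundary we have $\zeta(\varphi)=\zeta(\varphi')=0$, which means that $\zeta$ vanishes on all the $y_i$ and $y_i'$. The third family of relations now gives $\varphi\,\zeta(\varphi'')=0$. So $\zeta$ vanishes on the $y_i''$ as well.
\end{proof}

\subsection*{Koszul homology}
The second special algebra comes from a line bundle on a rational normal curve.

\begin{prop}\label{Np}
Let $n\leq s\leq n^2/8$ and $a=\lfloor n^2/(8s)\rfloor$. Then a general algebra satisfies $(N_{<a})$.
\end{prop}
\begin{proof}
Again one example suffices. Put $m=\lceil n/2\rceil$, and note that $1\leq a\leq n/8$. Consider
\[
D=\bigoplus_{j\geq0}H^0\big(\PP^1,\OO(a-1+j(m+1))\big)
\]
as a module over the symmetric algebra of $H^0(\OO(m+1))$. The kernel of the evaluation map of $\OO(m+1)$ is $\mathcal{M}=\OO(-1)^{m+1}$. By the usual description of Koszul cohomology through kernel bundles (see \cite[Chapter 5]{Ei}), $\Tor_p(D,k)_{p+1}$ is a subspace of $H^1(\Lambda^{p+1}\mathcal{M}\otimes\OO(a-1))$. The bundle here is a sum of copies of $\OO(a-p-2)$, so this group vanishes for $p<a$.

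The $(m+1)$-st powers of the two coordinates on $\PP^1$ form a regular sequence on $D$. Let $V_0$ be the quotient of $H^0(\OO(m+1))$ by their span, and let $\bar D$ be the corresponding quotient of $D$. Then $\bar D=\bar D_0\oplus\bar D_1$, with
\[
\dim V_0=m,\qquad\dim\bar D_0=a,\qquad\dim\bar D_1=m+1-a.
\]
The Betti numbers of $\bar D$ over $\Sym(V_0)$ are those of $D$. Therefore
\begin{equation}\label{onto}
\Lambda^{p+1}V_0\otimes\bar D_0\longrightarrow\Lambda^pV_0\otimes\bar D_1\quad\text{is onto for all }p<a.
\end{equation}

Let $K=\lfloor n/(2a)\rfloor$. Then $m+Ka\leq n$. Moreover $K\geq 3n/(8a)$ and $m+1-a\geq3n/8$, so
\[
K(m+1-a)\geq\frac{9n^2}{64a}\geq s.
\]
We can therefore write $V=V_0\oplus V'$, where $V'$ contains $\bar D_0^{\oplus K}$ as a direct summand, and take for $A_2$ an $s$-dimensional quotient of $\bar D_1^{\oplus K}$. Multiply $V_0$ with $\bar D_0^{\oplus K}$ using the module structure of $\bar D$, and let all other products of summands be zero. The case $p=0$ of \eqref{onto} shows that $A$ is generated by $V$.

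Restrict the Koszul differential of $A$ to $\Lambda^{p+1}V\otimes\bar D_0^{\oplus K}$ and write $\Lambda V=\Lambda V_0\otimes\Lambda V'$. Up to signs, the restriction is a direct sum of maps \eqref{onto} with indices $i\leq p$, tensored with $\Lambda^{p-i}V'$ and followed by the projection to $A_2$. It is onto for $p<a$.
\end{proof}

\section{Poincar\'e series over general algebras}
It remains to choose the parameters.

\begin{thm}\label{main}
Suppose that $n+10^5\leq s\leq n^2/10^5$. Then a general algebra $A$ with Hilbert series $1+nt+st^2$ is bad. When $A$ is also Koszul, it has modules whose Poincar\'e series are rational with poles of arbitrarily high order at $t=1$.
\end{thm}
\begin{proof}
The hypothesis implies $n>10^5$. Put
\[
r=\left\lceil5000\,s^2/n^2\right\rceil,\qquad a=\left\lfloor n^2/(8s)\right\rfloor.
\]
Then $r\leq s/20+1$, and in particular $s\leq\binom{n+1}2-r$.

We first apply Proposition \ref{toeplitz}. If $s\leq3n$, take $b=1$ and $m=25000$. Then $n+3m\leq s$ and $r\leq45000\leq2m-1$. If $s>3n$, take $m=\lfloor n/2\rfloor$ and $b=\lfloor s/(3n)\rfloor$. Then $2b\leq m$ and $b(n+3m)\leq s$. Since $b\geq s/(6n)$, we also have
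\[
b(2m-2b+1)\geq bm\geq s/13\geq r.
\]
In both cases, $I$ contains a tight subspace $P$ of dimension $r$ for general $A$. By Proposition \ref{Np}, a general $A$ also satisfies $(N_{<a})$.

Next we verify \eqref{gsineq} with $\theta=\sqrt{2/r}$. We have $\theta\leq n/(50s)$ and $a\geq n^2/(9s)$. So $\nu=a/n$ satisfies $\theta/\nu\leq9/50$, and
\[
\sum_{p\geq a}\binom np\theta^p\leq\Big(\frac\theta\nu\Big)^a(1+\nu)^n\leq\Big(\frac{9\exp(1)}{50}\Big)^a<2^{-a}.
\]
On the other hand,
\[
s\theta^2\leq\frac{n^2}{2500\,s}\leq\frac{9a}{2500}<2^a.
\]
The last term in \eqref{gsineq} is therefore less than $1$, while $1-r\theta^2=-1$. Proposition \ref{GS} now gives $P$-quotients of arbitrarily large dimension, and both assertions follow from Corollary \ref{poles}.
\end{proof}

For absolute Koszulness one tight quadric is enough, and no estimates are needed.

\begin{prop}\label{obstruction}
Let $R$ be a standard graded algebra whose quotient by a regular sequence of linear forms, possibly empty, is an algebra $A$ with $s\geq n\geq2$. Suppose that $A$ has a tight quadric. Then $R$ is not absolutely Koszul, and its cone of Betti tables is not spanned by the tables of pure resolutions.
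\end{prop}
\begin{proof}
Suppose otherwise. By Proposition \ref{known}, both $R$ and $A$ are Koszul, and $h(-t)P_M^R(t)$ is a polynomial for every $M$. Apply Corollary \ref{poles}(1) to the line $P$ spanned by the tight quadric, with $\n=P^*$. It gives an $A$-module $M$ for which
\[
P^R_M(t)=(1+t)^{\dim R}P^A_M(t)
\]
has a pole at $t=1$. This contradicts $h(-1)\neq0$.
\end{proof}

When $A$ is Koszul, the module in this proof has an explicit Betti table. The module $X(\n)$ has Hilbert series $(1+t)^{n-1}/(1-t)$, so $\ell_m=\ell$ for all $m$, where $\ell=2^{n-1}$. In the proof of Lemma \ref{formula} we then have $c_m=c$ for all $m$, where $c=(1-n+s)\ell$. The table is
\[
\begin{array}{c|ccccc}
 &0&1&2&3&\cdots\\
\hline
0&\ell&\ell&\ell&\ell&\cdots\\
1&0&c&c(1+n)&c(1+n+n^2-s)&\cdots
\end{array}
\]
and $c$ new copies of the residue field split off from every syzygy module.

\begin{thm}\label{threshold}
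Let $n\geq 2$. A general algebra with Hilbert series $1+nt+st^2$ is absolutely Koszul if and only if $s<n$. For $s\geq n$, its cone of Betti tables is not spanned by the tables of pure resolutions.
\end{thm}
\begin{proof}
If $s<n$, a general algebra contains a linear form $x$ with $x^2=0$ and $xA_1=A_2$, by \cite{Co}, so Proposition \ref{known}(2) applies. If $s>n^2/4$, the algebra is not Koszul and Proposition \ref{known}(1) applies. If $n\leq s\leq n^2/4$, there is a connected graph with $n$ vertices and $s$ edges. By Lemmas \ref{graph} and \ref{open} a general algebra has a tight quadric, and we conclude by Proposition \ref{obstruction}.
\end{proof}

\begin{rem}
Over a Koszul algebra, all the modules we construct have rational Poincar\'e series. We do not know whether a general Koszul algebra has a module with irrational Poincar\'e series. Nor do we know whether it is bad throughout the range $n\leq s\leq n^2/4$.
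\end{rem}

\section{General points and general curves}
Artinian reductions of points and curves need not be general in $\Gr$. However, the algebras $A_\Gamma$ lift to both settings by Hartshorne's method of distraction \cite{Ha}, and this lets us transfer Lemma \ref{graph}. By a general nonspecial curve we mean a general member of the irreducible family of smooth curves of genus $g$ embedded in $\PP^{d-g}$ by a complete nonspecial linear series of degree $d$.

\begin{thm}\label{geometric}\leavevmode
\begin{enumerate}
\item Let $n\geq2$ and $n+1\leq d\leq1+n+n^2/4$. The coordinate ring of $d$ general points of $\PP^n$ is absolutely Koszul if and only if $d\leq2n$.
\item Let $g\geq1$ and $d\geq g+1+2\sqrt g$. The coordinate ring of a general nonspecial curve of genus $g$ and degree $d$ is absolutely Koszul if and only if $d\geq2g+2$.
\end{enumerate}
In the cases where the ring is not absolutely Koszul, its cone of Betti tables is not spanned by the tables of pure resolutions.
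\end{thm}
\begin{proof}
Put $s=d-n-1$ in (1), and $s=g$, $n=d-g-1$ in (2). In both cases $d=1+n+s$ and $s\leq n^2/4$, and the claim is that absolute Koszulness holds exactly when $s<n$.

The case $s<n$ is known, see \cite{CTV,CINR}; we recall the argument. Let $R$ be the coordinate ring of $d\leq2n$ points of $\PP^n$ in linearly general position. Choose linear forms $x$ and $x'$ such that $x$ vanishes at exactly $n$ of the points and $x'$ at exactly the remaining ones. Then $x-x'$ is a nonzerodivisor. Linear forms separate each of the two groups of points, so $xR_1+x'R_1$ is the space of all functions on the $d$ points, and hence equals $R_2$. In $A=R/(x-x')$ we get $A_3=0$, $x^2=0$ and $xA_1=A_2$. So $R$ is absolutely Koszul by Proposition \ref{known}. A curve of degree $d\geq2g+2$ is projectively normal, and its general hyperplane section is such a set of points. It is therefore absolutely Koszul too.

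Now let $n\leq s\leq n^2/4$, and choose a connected bipartite graph $\Gamma$ with $n$ vertices and $s$ edges. In $S=k[x_1,\dots,x_n,u,v]$ put $\lambda_i=u-iv$ and
\[
J=\big(x_i(x_i-\lambda_i)\ :\ 1\leq i\leq n\big)+\big(x_ix_j\ :\ i\neq j,\ ij\text{ is not an edge}\big).
\]
Since $\Gamma$ has no triangles, $S/(J,u,v)=A_\Gamma$. For each of the $d$ cliques $\sigma$ of $\Gamma$, including the empty one, $J$ vanishes on the line
\[
\Lambda_\sigma=\{x_i=\lambda_i\text{ for }i\in\sigma,\quad x_i=0\text{ for }i\notin\sigma\}\subset\PP^{n+1}.
\]
Thus $S/J$ is a $k[u,v]$-module with $d$ generators and rank at least $d$. It is therefore free, and $J$ is the ideal of the union $Z$ of these lines.

The $\lambda_i$ are pairwise independent. So two of the lines meet only when their cliques differ in one vertex, and no three lines pass through a point. Hence $Z$ is a nodal curve. Under the projection to $\PP^1$ given by $(u,v)$, the sheaf $\OO_Z$ pushes forward to $\OO\oplus\OO(-1)^n\oplus\OO(-2)^s$. So $Z$ is connected of arithmetic genus $s$, and $H^1(\OO_Z(1))=0$.

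Smooth the nodes of $Z$ and extend the line bundle $\OO_Z(1)$ over the smoothing. Its sections extend as well, because $H^1(\OO_Z(1))=0$. This exhibits $Z$ as a flat limit of smooth nonspecial curves of genus $s$ and degree $d$. The curves near $Z$ in the Hilbert scheme are arithmetically Cohen--Macaulay with the same Hilbert function, and $u,v$ is a regular sequence on their coordinate rings. Their reductions modulo $(u,v)$ define a morphism to $\Gr$ which sends $Z$ to $A_\Gamma$. By Lemmas \ref{graph} and \ref{open}, a general nonspecial curve has an Artinian reduction with a tight quadric. Proposition \ref{obstruction} then proves (2).

For (1), the hyperplane $v=0$ cuts $Z$ in $d$ distinct points of $\PP^n$, whose coordinate ring reduces to $A_\Gamma$ modulo the nonzerodivisor $u$. The same openness argument, applied in $(\PP^n)^d$, completes the proof.
\end{proof}

\end{document}
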